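\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\res}{\frac{1}{2\pi i}\oint}

\title[Degenerations with Fano double locus]{Degenerations with Fano double locus and the gluing of Landau-Ginzburg periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When a toric complete intersection degenerates into two pieces, Doran, Kostiuk and You showed that the functional invariants of the mirrors multiply and that the periods satisfy a Hadamard product formula. We replace the toric hypothesis by a numerical one: the anticanonical class is nef on the central fibre and the double locus is Fano. We compute the functional invariants of all such degenerations in closed form. If the anticanonical class is big on both pieces, they are rational functions and they multiply. The Hadamard formula then holds up to a count of lines. In the remaining cases the product relation can fail, and we find the exact correction.
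\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the gluing formulas of Doran-Kostiuk-You \cite{DKY} for a semi-stable degeneration $X\leadsto X_1\cup_{D_0}X_2$ in which no variety is assumed to be a toric complete intersection.

Recall their picture, which extends \cite{DHT} and \cite{DKY19}. The higher rank Landau-Ginzburg (LG) model of $X_i$ is a family of mirrors of $D_0$ over a line with coordinate $y$. Its classifying map $\lambda_i(y)$ is the generalized functional invariant. The two families should glue to the mirror of $X$. For toric complete intersections, \cite[Proposition 5.3, Theorems 1.3 and 1.4]{DKY} give
\begin{equation}\label{eq:DKY}
\lambda\lambda_0=\lambda_1\lambda_2,\qquad
f^X\star_q f^{D_0}=\res f^{X_1}\star_q f^{X_2}\,\frac{dy}{y},
\end{equation}
where the $f$'s are periods or $I$-functions and $\star_q$ is the Hadamard product. At the end of \cite{DKY} it is conjectured that the second formula holds in general, and that it follows from the degeneration formula for Gromov-Witten invariants.

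Let $\mathcal X$ be the total space and put $H=-K_{\mathcal X}$. Our hypothesis is
\begin{equation}\tag{A}\label{A}
H\text{ is nef on }X_1\text{ and on }X_2,\text{ and }D_0\text{ is Fano.}
\end{equation}
It holds for the examples of \cite[Sections 3, 4 and 6.1]{DKY}, and for the degenerations of \cite[Section 5]{DKY} whenever $-K_Y-\sum\rho_l$ is ample. It also holds for any two-component semi-stable model which is a small resolution, finite on $D_0$, of a smoothing of a Fano variety.

Write $G^V=\sum G^V_\beta Q^\beta$ for the quantum period of $V$. For a curve class $\beta$ in the central fibre put $u^\beta=Q^\beta y^{X_2\cdot\beta}$. A functional invariant is a homomorphism $d\mapsto\lambda^d$ on $H_2(D_0,\mathbb Z)$, and $G^{D_0}(\lambda)=\sum G^{D_0}_d\lambda^d$. We put $\lambda_0^d=u^d$. For a divisor $C\subset D_0$, the symbol $g^C$ means $d\mapsto g^{C\cdot d}$. In Definition \ref{def:fi} we attach a functional invariant $\lambda_i=\lambda_0\mu_i$ to the pair $(X_i,D_0)$ alone.

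Under (\ref{A}), either $H$ is big on $X_i$, or $H$ defines a fibration of $X_i$ by rational curves $f_i$ with $D_0$ as a bisection. In the second case $D_0$ has an involution $\sigma_i$ with ramification divisor $R_i$, and there is a reflection $\rho_i$ which sends $(1+u^e)^C$ to $(1+u^{e+f_i})^{\sigma_iC}$; see (\ref{eq:rho}). In the first case we put $R_i=0$ and $\rho_i\mu=1$ for all $\mu$.

\begin{theorem}[= Theorems \ref{thm:rational} and \ref{thm:gluing}]\label{intro:1}
Assume (\ref{A}). Then $\mu_i$ is a finite product
\[
\mu_i=(1-u^{f_i})^{-2R_i}\prod_j(1+u^{e_{ij}})^{C_{ij}},
\]
where the $C_{ij}\subset D_0$ are prime divisors and the $e_{ij}$ are effective classes in $X_i$ with $H\cdot e_{ij}=0$ and $D_0\cdot e_{ij}=1$. Moreover
\[
G^X=\res e^{w}\,G^{D_0}(\lambda)\frac{dy}{y},
\]
where $w$ involves only classes of $H$-degree one and
\[
\lambda\lambda_0=\lambda_1\lambda_2\cdot(\rho_1\mu_2)(\rho_2\mu_1)(\rho_1\rho_2\mu_1)(\rho_2\rho_1\mu_2)\cdots.
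\]
In particular, $\lambda\lambda_0=\lambda_1\lambda_2$ if $H$ is big on both pieces, and $\lambda$ is a rational function if $X$ is Fano.
\end{theorem}

A \emph{line} is an irreducible rational curve of $H$-degree one.

\begin{theorem}[see Theorems \ref{thm:w} and \ref{thm:hadamard}]\label{intro:2}
Assume (\ref{A}), and that $H$ is big on both pieces. Then $w$ is a Laurent polynomial in $y$. If neither piece is covered by lines, then $w=0$, and the Hadamard formula (\ref{eq:DKY}) holds for the relative periods of every rank.
\end{theorem}

When there are lines, Theorem \ref{thm:w} gives conditions under which $w$ is a finite count and has a closed expression in terms of the two pieces. A Laurent polynomial mirror $W_0(x;q)$ of $D_0$ then gives an algebraic LG model
\[
W(x,y)=W_0(x;\lambda_1\lambda_2/\lambda_0)+w
\]
whose period is the quantum period of $X$ (Corollary \ref{cor:LG}). The example in Section \ref{sec:ex2} shows that bigness cannot be dropped from Theorem \ref{intro:2}.

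The main difference from \cite{DKY} is the origin of the rational functions. There they are read off from Hori-Vafa mirrors. Here they come from the degeneration formula and the anticanonical contractions of the pieces, so we obtain both parts of the conjecture in the setting of Theorem \ref{intro:2}.

Among other earlier work, \cite{MP} and \cite{MR} show that the invariants of a smoothing are determined by those of the strata, without giving a closed formula. The gluing is approached through the Gross-Siebert program in \cite{BD}, and periods of non-nef smooth pairs are studied in \cite{You}. Our starting point, Proposition \ref{prop:residue}, is a standard use of the degeneration formula, in the spirit of genus zero symplectic field theory \cite{EGH}. The factors $1+u^e$ are the wall-crossing functions familiar from \cite{GPS} and \cite{AAK}. What is new is the evaluation of the whole sum under (\ref{A}).

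\begin{remark}
We do not prove the conjecture of \cite{DKY} in full. Calabi-Yau double loci, which the toric formula allows, are reached only through nef complete intersections in a degeneration satisfying (\ref{A}). Our $I$-function statement concerns the insertions called tube classes below. We do not know whether $w$ is rational when $H$ fails to be big on one of the pieces.
\end{remark}

\section{Gluing by the degeneration formula}

\subsection{Set-up}
Let $\mathcal X$ be a smooth complex variety, flat and projective over a smooth curve. Its central fibre is $X_0=X_1\cup X_2$, reduced, with smooth components meeting transversally along a connected divisor $D_0$. Let $X$ be a nearby fibre, of dimension $n\geq2$. Adjunction gives
\[
H|_{X_i}=-K_{X_i}-D_0,\qquad H|_{D_0}=-K_{D_0}.
\]
Put $N=c_1(N_{D_0/X_1})$ and $k(\beta)=X_2\cdot\beta$. Thus $k(\beta)=D_0\cdot\beta$ on $X_1$, and $k(\beta)=-D_0\cdot\beta$ on $X_2$. Novikov variables record classes in $H_2(X_0,\mathbb Z)$, and series are completed by an ample degree. The integral $\res\frac{dy}{y}$ extracts the constant term in $y$.

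For a smooth projective variety $V$, the $J$-function is
\[
J^V(T)=1+\frac Tz+\sum_{\beta,m}\frac{Q^\beta}{m!}\ev_{0*}\left(\frac{\prod_{j=1}^m\ev_j^*T}{z(z-\psi_0)}\cap[\bM_{0,1+m}(V,\beta)]^{\vir}\right).
\]
We write $J^V(0)=\sum J^V_\beta Q^\beta$. Then $G^V_\beta$ is the $H^0$-component of $J^V_\beta$ at $z=1$.

\subsection{Functional invariants}
Let $\bM^i_\beta(k_0,\dots,k_m)$ be the space of genus zero relative stable maps to $(X_i,D_0)$ of class $\beta$, with positive contact orders $k_0,\dots,k_m$ and no other markings. Its virtual dimension is
\begin{equation}\label{eq:vdim}
n-2+m+H\cdot\beta .
\end{equation}

\begin{definition}\label{def:fi}
Suppose that $H$ is nef on $X_i$. Define $\tau_i$, with values in $H^2(D_0)$, and the scalar series $w_i$ by
\[
\tau_i+w_i=\sum_{k>0}\sum_\beta k\,u^\beta\,\ev_{0*}[\bM^i_\beta(k)]^{\vir}.
\]
Put $\mu_i^d=e^{\tau_i\cdot d}$. The \emph{functional invariant} of $(X_i,D_0)$ is $\lambda_i=\lambda_0\mu_i$, and its \emph{relative period} is $e^{w_i}G^{D_0}(\lambda_i)$.
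\end{definition}

Proposition \ref{prop:cone} compares this with the relative periods of \cite{DKY}. To treat the two pieces together, define $H^*(D_0)$-valued series $T_i=\sum_{k>0}T_{i,k}$ by
\begin{equation}\label{eq:tree}
T_{i,k}=k\sum_{\beta,m}\sum_{k_1,\dots,k_m}\frac{u^\beta}{m!}\,
\ev_{0*}\left(\prod_{j=1}^m\ev_j^*T_{3-i,k_j}\cap[\bM^i_\beta(k,k_1,\dots,k_m)]^{\vir}\right).
\end{equation}
There is a unique solution, because every $\beta$ in the sum is nonzero. The power of $y$ is $y^k$ in $T_{1,k}$ and $y^{-k}$ in $T_{2,k}$. By (\ref{eq:vdim}) and induction,
\begin{equation}\label{eq:degree}
\text{the coefficient of }u^\beta\text{ in }T_i\text{ lies in }H^{2-2H\cdot\beta}(D_0).
\end{equation}

\subsection{Periods}
Make a base change of order two and blow up $D_0$. The central fibre becomes $X_1\cup P\cup X_2$, where $p:P\to D_0$ is a $\mathbb P^1$-bundle attached along disjoint sections $D'$ and $D''$. Let $\gamma\in H^{\mathrm{even}}(D_0)$ satisfy $N\gamma=0$. The class $[D']\,p^*\gamma$ vanishes on both sections, so it has an extension to the central fibre which is zero on $X_1$ and $X_2$. The specialization $\tilde\gamma\in H^*(X)$ of such an extension is a \emph{tube class} of $\gamma$. The tube class of a point is a point.

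\begin{proposition}\label{prop:residue}
With $Q^d$ replaced by $u^d$ in $J^{D_0}$, we have
\[
\int_XJ^X(0)\,\tilde\gamma=\res\left(\int_{D_0}J^{D_0}(T_1+T_2)\,\gamma\right)\frac{dy}{y}.
\]
\end{proposition}

\begin{proof}
Apply the degeneration formula \cite{Li}, \cite{AF} to $(X_1\sqcup X_2)\cup P$. It expresses $\langle\psi^a\tilde\gamma\rangle^X$ as a sum over trees, weighted by the inverse order of the automorphism group. Each vertex carries the virtual class of a space of relative maps. An edge of contact order $k$ carries $k$ times the diagonal of $D_0$. The insertion forces the marking onto a $P$-vertex, which we take as the root.

Consider an unmarked $P$-vertex, and localize with respect to the fibrewise $\mathbb C^*$-action \cite{GV}, as in the proof of \cite[Lemma 2]{MP}. A fixed locus with expanded target has smaller virtual dimension than the moduli space. It therefore does not contribute to the non-equivariant push-forward of the virtual class to a power of $D_0$. The only other fixed maps are totally ramified $k$-fold covers of fibres, and these contribute $1/k$ times the diagonal. Hence the vertex and its two edges act as one edge of weight $k$ joining $X_1$ to $X_2$. It follows that the sums over branches attached to the root satisfy (\ref{eq:tree}).

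Let the root have $m$ edges and project to the class $d$ in $D_0$. Its contact orders come from a class in $P$ exactly when the whole tree has $y$-degree zero. By rigidification \cite[Lemma 2]{MP}, the insertion $[D']$ turns the virtual class of the root into the rubber class. In genus zero the rubber class pushes forward to $[\bM_{0,1+m}(D_0,d)]^{\vir}$; this is the case $g=0$ of the main formula of \cite{JPPZ}.

It remains to see that $\psi$ is pulled back from $\bM_{0,1+m}(D_0,d)$. A connected subcurve mapping non-constantly into a fibre of the expanded target has a relative marking or an outgoing node over each end of its image. So no branch attached to the marked component disappears under projection and stabilization. For the same reason the marked component has three special points if it lies in a fibre. Thus stabilization is an isomorphism near the marking.

Finally, $T_1+T_2$ has no constant term in $y$, and $\int_X\tilde\gamma=\int_{D_0}\gamma$. This matches the first two terms of the $J$-functions.
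\end{proof}

\section{Example 1: the quartic threefold}

Before the proofs we illustrate Theorem \ref{intro:1} on the degeneration of \cite[Section 4]{DKY}. Here $X_1$ is a cubic threefold, $D_0$ is a cubic surface, and $X_2=\Bl_C\mathbb P^3$ for a quartic section $C$ of $D_0$.

\subsection{Functional invariants}
Let $q$ record a line in $D_0$, and let $v$ record an exceptional fibre in $X_2$. On the class of a line,
\[
\lambda_0=\lambda_1=qy,\qquad \lambda=\lambda_2=qy(1+v/y)^4.
\]

\subsection{Periods}
Through a general point of $D_0$ there pass $6$ lines of $X_1$. In $\mathbb P^3$ there pass $36$ secants of $C$, $12$ tangents to $D_0$ meeting $C$, and $2$ lines with triple contact. Weighting these by contact order gives
\[
w=6qy+36qv^2y^{-1}+24qv^3y^{-2}+6qv^4y^{-3}=6\lambda-24qv.
\]
Since $G^{D_0}(q)=e^{-6q}\sum\frac{(3d)!}{(d!)^4}q^d$, we get
\[
G^X=e^{-24qv}\sum_{d\geq0}\frac{(3d)!}{(d!)^4}\binom{4d}{d}(qv)^d=e^{-24qv}\sum_{d\geq0}\frac{(4d)!}{(d!)^5}(qv)^d .
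\]
This agrees with \cite{Giv}, including the mirror map.

\section{Example 2: a blown-up double solid}\label{sec:ex2}

The quartic double solids $s^2=F_2^2+tF_4$ degenerate to two copies of $\mathbb P^3$ meeting in the quadric $D_0=\{F_2=0\}$. A small resolution of the total space replaces the second copy by $X_2=\Bl_C\mathbb P^3$, where $C=\{F_2=F_4=0\}$. Now blow up a local section through a general point of the first copy. Then $X_1=\Bl_\pt\mathbb P^3$, and $X$ is a quartic double solid blown up at a point. Hypothesis (\ref{A}) holds. The class $H$ is divisible by $2$, so there are no lines and $w=0$. However, $H$ is not big on $X_1$, where it defines the $\mathbb P^1$-bundle $X_1\to\mathbb P^2$.

\subsection{Functional invariants}
Let $q$, $r$ and $v$ record a ruling of $D_0$, a fibre of $X_1\to\mathbb P^2$ and an exceptional fibre of $X_2$. The divisor $R_1$ is a conic. On either ruling,
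\[
\lambda_0=qy^2,\quad \mu_1=(1-ry^2)^{-2},\quad\mu_2=(1+v/y)^4,\quad\rho_1\mu_2=(1+vry)^4 .
\]

\subsection{Periods}
The part of $G^{D_0}(\lambda)$ of anticanonical degree two is $2\lambda$. Put $x=v^2r$. The corresponding part of $G^X$ is
\[
\res 2\lambda_0\,\mu_1\mu_2\,(\rho_1\mu_2)\frac{dy}{y}=qv^2(12+36x+12x^2).
\]
The Hadamard formula omits the factor $\rho_1\mu_2$ and gives $qv^2(12+4x)$. So both formulas in (\ref{eq:DKY}) fail for the invariants of Definition \ref{def:fi}. We make no claim about other choices of coordinates on the mirrors.

\section{Degenerations with Fano double locus}

\subsection{Set-up}
Throughout this section we assume (\ref{A}). For $a\gg0$, the class $M=aH-K_{X_i}=(a+1)H+D_0$ is ample on $D_0$ and non-negative on all other curves. It is big, since $M^n\geq M^{n-1}D_0>0$. By the base point free theorem \cite[Theorem 3.3]{KM}, $H$ is the pull-back of an ample line bundle under a morphism
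\[
\phi_i:X_i\to\bar X_i
\]
with connected fibres and normal target. It is finite on $D_0$, so there are two cases.

\emph{The birational case.} Here $H$ is big on $X_i$. Since $\phi_i(D_0)$ is a divisor, $D_0$ is not contained in the exceptional locus $E_i$.

\emph{The conic case.} Here $\dim\bar X_i=n-1$. The general fibre $f_i$ satisfies $-K_{X_i}\cdot f_i=D_0\cdot f_i>0$. So it is rational, and $D_0\to\bar X_i$ is a double cover. Let $\sigma_i$ be the covering involution and $R_i$ the divisorial part of its fixed locus.

Define a linear operator $\rho_i$ on $H^*(D_0)$-valued series. It is zero in the birational case, and in the conic case
\begin{equation}\label{eq:rho}
\rho_i(\alpha\,u^\beta)=\sigma_i^*\alpha\;u^{\beta+|k(\beta)|f_i}.
\end{equation}
It acts on functional invariants by $\rho_ie^\tau=e^{\rho_i\tau}$.

We will often use the following consequence of predeformability:
\begin{itemize}
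\item[($*$)] If no component of a relative stable map has a curve in $D_0$ as its image in $X_i$, then every connected component of the preimage of $D_0$ contains a marking.
\end{itemize}
Indeed, such a component can be followed along a fibre to the last level of the expansion. In particular ($*$) applies to all maps of $H$-degree zero.

\subsection{Generalized functional invariants}

\begin{theorem}\label{thm:rational}
There are finitely many prime divisors $C_{ij}\subset D_0$, possibly repeated, and effective classes $e_{ij}$ with $H\cdot e_{ij}=0$ and $D_0\cdot e_{ij}=1$, such that
\[
\mu_i=(1-u^{f_i})^{-2R_i}\prod_j(1+u^{e_{ij}})^{C_{ij}}.
\]
The first factor is absent in the birational case. The product over $j$ is empty if $\phi_i$ is an isomorphism or a $\mathbb P^1$-bundle. It is $(1+u^e)^C$ if $\phi_i$ is the blow-up of a smooth variety along a smooth connected divisor $C$ of $D_0$, with exceptional fibre $e$.
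\end{theorem}

\begin{proof}
\emph{Reduction to a surface.} Let $H\cdot\beta=0$. By ($*$), a map in $\bM^i_\beta(k)$ has image in a fibre of $\phi_i$ and meets $D_0$ in one point. In both cases, that point lies in a proper closed subset $B\subset D_0$ independent of $\beta$. By (\ref{eq:vdim}),
\[
\ev_{0*}[\bM^i_\beta(k)]^{\vir}=\sum_Ca_{\beta,C}[C]\quad\text{in }A_{n-2}(B),
\]
where $C$ runs over the divisorial components of $B$.

Let $S$ be the preimage of a general linear section of $\bar X_i$ of codimension $n-2$, and put $D=S\cap D_0$. By Bertini's theorem, $S$ is a smooth surface and $D$ is a smooth curve. The curve $D$ meets every $C$, and it meets $B$ transversally at smooth points of these divisors. The normal bundle of $S$ is trivial on each of our genus zero curves. Hence the Gysin pull-back to the linear section takes the virtual class for $(X_i,D_0)$ to that for $(S,D)$, by functoriality of virtual classes \cite{KKP}. Fix $x\in C\cap D$. Then $a_{\beta,C}$ is the contribution of the maps to $(S,D)$, of class $\beta$ in $X_i$, whose marking goes to $x$.

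\emph{The structure of the surface.} The class $K_S+D$ is trivial on the curves contracted by $\phi_i$. If such an irreducible curve $e$ meets $D$, then $K_S\cdot e<0$ and $e^2\leq0$. So either $e$ is a $(-1)$-curve with $D\cdot e=1$, or we are in the conic case and $e$ is a smooth fibre. Contracting a curve of the first kind keeps $D$ smooth and keeps $K+D$ trivial on fibres. By induction, $S$ is an iterated blow-up, at points of $D$, of a surface $S'$ having no curve of the first kind.

Move the centres along $D$ to nearby general points. This gives a smooth deformation of $(S,D)$. On the deformed surface, the connected contracted curves meeting $D$ in one point are:
\begin{itemize}
\item the exceptional curves, with contact order $1$;
\item in the conic case, the strict transforms of the fibres through the centres, with contact order $1$;
\item in the conic case, the fibres tangent to $D$, with contact order $2$.
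\end{itemize}
The evaluation map has finite image on every member of the family. By deformation invariance, the contribution at $x$ is therefore the sum of the contributions of those curves whose contact point tends to $x$. There is one tangent fibre among them if $C\subset R_i$, and none otherwise.

\emph{Multiple covers.} Each listed curve is smooth, rational, and infinitesimally rigid as a maximally tangent curve. If its contact order is $c$, its $d$-fold covers contribute
\[
\frac1{d^2}\binom{d(c-1)-1}{d-1}
\]
by \cite[Proposition 6.1]{GPS}. This is $(-1)^{d-1}/d^2$ for $c=1$ and $1/d^2$ for $c=2$. Multiply by $k=cd$ and sum over $d$. A curve of class $e$ with $c=1$ adds $\log(1+u^e)$ to the coefficient of $[C]$ in $\tau_i$, and a tangent fibre adds $-2\log(1-u^{f_i})$. The classes $e$ specialize to effective classes on $S$. This proves the formula, and the special cases are read off from the list.
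\end{proof}

The next lemma shows that the two pieces interact in degree zero only through the reflections.

\begin{lemma}\label{lem:multi}
Let $H\cdot\beta=0$ and $m\geq1$. The push-forward of $[\bM^i_\beta(k_0,\dots,k_m)]^{\vir}$ to $D_0^{m+1}$ vanishes, with one exception. In the conic case, for $m=1$, $k_0=k_1=k$ and $\beta=kf_i$, it is $1/k$ times the graph of $\sigma_i$.
\end{lemma}

\begin{proof}
The cycle has dimension $n-2+m$. All markings lie in one positive-dimensional fibre of $\phi_i$, and $\phi_i|_{D_0}$ is finite. So the image of the moduli space has dimension at most $n-2$ in the birational case, and at most $n-1$ in the conic case. Only the conic case with $m=1$ remains, and there the cycle can be computed over a dense open subset of $\bar X_i$.

A general fibre is a $\mathbb P^1$ meeting $D_0$ in two distinct points. A genus zero relative stable map to it with two markings is the cover totally ramified over these points. So over an open subset the moduli space is smooth of the expected dimension. It is a gerbe over the graph of $\sigma_i$ with cyclic group of order $k$.
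\end{proof}

Define $\lambda=\lambda_0\mu$, where
\begin{equation}\label{eq:images}
\mu=e^\tau=\mu_1\mu_2\,(\rho_1\mu_2)(\rho_2\mu_1)(\rho_1\rho_2\mu_1)(\rho_2\rho_1\mu_2)\cdots.
\end{equation}
Let $w$ be the $H^0$-component of $T_1+T_2$.

\begin{theorem}\label{thm:gluing}
For every tube class,
\[
\int_XJ^X(0)\,\tilde\gamma=\res\left(\int_{D_0}\gamma\;e^{(w+\tau)/z}\sum_dJ^{D_0}_d\lambda^d\right)\frac{dy}{y}.
\]
In particular $G^X=\res e^wG^{D_0}(\lambda)\frac{dy}{y}$. The relation $\lambda\lambda_0=\lambda_1\lambda_2$ holds if and only if, for each $i$, either $H$ is big on $X_i$ or $\mu_{3-i}=1$. If $X$ is Fano, then $\lambda$ is rational.
\end{theorem}

\begin{proof}
By (\ref{eq:degree}) and nefness, $T_i$ has only two components. The $H^2$-component $t_i$ is supported in $H$-degree zero, and the $H^0$-component in $H$-degree one. By Lemma \ref{lem:multi}, the degree zero part of (\ref{eq:tree}) is the linear system
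\[
t_1=\tau_1+\rho_1t_2,\qquad t_2=\tau_2+\rho_2t_1 .
\]
Iteration gives $t_1+t_2=\tau$. The formula now follows from Proposition \ref{prop:residue} and the string and divisor equations.

The series $t_1,\tau_1$ involve only positive powers of $y$, and $t_2,\tau_2$ only negative powers. So the product relation means $t_1=\tau_1$ and $t_2=\tau_2$. Equivalently, $\rho_1\tau_2=\rho_2\tau_1=0$. The criterion follows because a nonzero $\rho_i$ is injective on these series.

If $X$ is Fano, then $H^n\cdot X_1+H^n\cdot X_2>0$. So one $\rho_i$ vanishes, and (\ref{eq:images}) has at most three nontrivial factors.
\end{proof}

\subsection{Lines}
For the rest of this section both $\phi_i$ are birational. Some statements need a further condition:
\begin{itemize}
\item[(B)] For each $i$, the curves contracted by $\phi_i$ and disjoint from $D_0$ lie in a closed subset $Z_i\subset X_i$ of codimension at least two.
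\end{itemize}
There are no such curves if $X_i$ is Fano, or if $\phi_i$ is a blow-up as in Theorem \ref{thm:rational}.

For $H\cdot\beta=1$ and $A_j\in H^2(D_0)$, put
\[
N^i_\beta(k_0;k_1,A_1;\dots;k_m,A_m)=k_0\int_{[\bM^i_\beta(k_0,\dots,k_m)]^{\vir}}\ev_0^*\pt\prod_{j=1}^m\ev_j^*A_j .
\]
Then $w_i=\sum n^i_\beta u^\beta$, where $n^i_\beta=N^i_\beta(D_0\cdot\beta)$. By (\ref{eq:tree}) and Lemma \ref{lem:multi},
\begin{equation}\label{eq:w}
w=\sum_{i,\beta,m}\ \sum_{k_0,\dots,k_m}\frac{u^\beta}{m!}\,N^i_\beta(k_0;k_1,\tau_{3-i,k_1};\dots;k_m,\tau_{3-i,k_m}),
\end{equation}
where $\tau_{i,k}$ is the part of $\tau_i$ of contact order $k$.

\begin{lemma}\label{lem:lines}
If some $N^i_\beta$ is nonzero, then $\beta=[\ell]+\beta'$. Here $\ell$ belongs to a family of lines covering $X_i$, and $\beta'$ is a sum of contracted curves disjoint from $D_0$.

Under (B) we have $\beta'=0$. In that case, for very general $x\in D_0$ and general very ample divisors $A_j$, the number $N^i_\beta/k_0$ counts the lines of class $\beta$ with contact order $k_0$ at $x$ and $k_j$ at a point of $A_j$.
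\end{lemma}

\begin{proof}
Since $D_0$ is Fano, very ample classes span $H^2(D_0)$. So we may impose the constraints $x$ and $A_j$ as in the statement. No line in $D_0$ passes through $x$, because a rational curve through a very general point is free and has anticanonical degree at least two.

\emph{Deformations of lines.} Let $\nu:\mathbb P^1\to X_i$ parametrize a line, with $\nu^{-1}(D_0)=\{p_0,\dots,p_r\}$ and $\nu(p_0)=x$. Deformations preserving the contact orders are governed by
\[
\mathcal N=\nu^*T_{X_i}(-\log D_0)\big/\,T_{\mathbb P^1}(-p_0-\dots-p_r).
\]
This sheaf has rank $n-1$ and degree $r$, and its fibre at $p_j$ is the tangent space of $D_0$.

Suppose that $\nu(p_0)$ sweeps out $D_0$ in an irreducible family of such lines. The family then covers $X_i$, since its locus is irreducible and strictly contains $D_0$. So for its general member $\mathcal N$ is generically generated by sections, and hence is globally generated. By Noetherian induction, $\mathcal N$ is globally generated for every line through the very general point $x$.

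It follows that the space of lines with given contact orders is smooth of dimension $n-1+r$ at $\nu$. The evaluation at each $p_j$ is smooth onto $D_0$, and the evaluation of the universal curve is smooth over $X_i\setminus D_0$. Call a line \emph{special} if some $\nu(p_j)$ lies in $E_i$ or, under (B), if the line meets $Z_i\setminus D_0$. Then the lines through $x$ with $r+1$ contact points form a family of dimension $r$, and the special ones form a family of smaller dimension.

\emph{Stable maps.} Take a relative stable map satisfying the constraints. It has one component mapping onto a line $\ell$. The rest consists of tails contracted by $\phi_i$. Since $x\notin E_i$, the line passes through $x$. The marking $j$ maps to the finite set
\[
D_0\cap\phi_i^{-1}\phi_i\bigl(\ell\cap(D_0\cup E_i)\bigr).
\]
So the general divisors $A_j$ impose $m$ conditions on $\ell$. Thus $m\leq r$, with strict inequality if $\ell$ is special.

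On the other hand, by ($*$) each $p_j$ is a marking or carries a tail with a marking. Hence $m=r$, the line is not special, and each $p_j$ accounts for exactly one marking. The tails at the $p_j$ are constant in $X_i$, and so are absent by stability. The other tails have no markings, so they miss $D_0$ by ($*$). This proves the first assertion.

Under (B) those tails are absent too. The remaining maps are unobstructed and have no automorphisms, and the constraints are transverse by Bertini's theorem. So each map counts once.
\end{proof}

The next lemma uses a ruled surface argument in the style of \cite{CH}.

\begin{lemma}\label{lem:recursion}
Assume (B). If $A_m$ is the pull-back of $\bar A\in H^2(\bar X_i,\mathbb Q)$, then
\[
N^i_\beta(k_0;\dots;k_{m-1},A_{m-1};k_m,A_m)=(\bar A\cdot\beta)\,N^i_\beta(k_0+k_m;\dots;k_{m-1},A_{m-1}).
\]
\end{lemma}

\begin{proof}
Impose $x$ and general very ample divisors $A_1,\dots,A_{m-1}$ on the lines of class $\beta$ with contact orders $k_0,\dots,k_m$. They form a smooth curve. Let $\Gamma$ be its smooth compactification. Limits of these lines in $\bar X_i$ have degree one, so they are irreducible and reduced. By \cite[Theorem II.2.8]{Kol}, the normalized family is a $\mathbb P^1$-bundle $\Sigma\to\Gamma$. It has a map $g:\Sigma\to\bar X_i$ and sections $s_0,\dots,s_m$. By Lemma \ref{lem:lines} and linearity in $A_m$, the left side is $k_0\,g^*\bar A\cdot s_m$.

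Near $s_0$, the map $g$ lifts to $X_i$ and pulls $D_0$ back to $\sum k_js_j$. The section $s_0$ is contracted, and it is disjoint from $s_1,\dots,s_{m-1}$. Therefore
\[
k_0s_0^2+k_m\,s_0\cdot s_m=0 .
\]
The class $g^*\bar A$ has degree $0$ on $s_0$ and degree $\bar A\cdot\beta$ on a fibre. These two numbers determine it on each component of $\Sigma$, and we find
\[
k_0\,g^*\bar A\cdot s_m=k_0(\bar A\cdot\beta)(s_0\cdot s_m-s_0^2)=(\bar A\cdot\beta)(k_0+k_m)\,s_0\cdot s_m .
\]

At a point of $s_0\cap s_m$, apply the counting argument of Lemma \ref{lem:lines} to the limit stable map and the markings $1,\dots,m-1$. It shows that the limit is one of the lines counted on the right side.

Conversely, take such a line, with its sheaf $\mathcal N$. Then $H^1(\mathcal N(-p_0))=0$. So, keeping the other contact orders, we can lift uniquely any small deformation of the multiple point $(k_0+k_m)p_0$ to a deformation of the line satisfying the constraints. Splitting this point as $k_0p_0+k_mp_m$ gives one smooth branch of $\Gamma$, with local coordinate $p_m-p_0$. Thus the line contributes $1$ to $s_0\cdot s_m$.
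\end{proof}

\begin{theorem}\label{thm:w}
The series $w$ is a Laurent polynomial in $y$. If neither $X_i$ is covered by lines, then $w=w_1=w_2=0$. Under (B), $w$ is a finite sum of monomials.

Suppose, in addition to (B), that each $C_{ij}$ is the pull-back of a class in $H^2(\bar X_{3-i},\mathbb Q)$. Use these classes to define $\mu_i^\beta$ for $\beta\in H_2(X_{3-i})$. Then
\[
w=\Bigl[\sum_\beta n^1_\beta u^\beta\mu_2^\beta\Bigr]_{>0}+\Bigl[\sum_\beta n^2_\beta u^\beta\mu_1^\beta\Bigr]_{<0},
\]
where the brackets keep the positive and the negative powers of $y$, respectively.
\end{theorem}

\begin{proof}
On $X_i$, write $H$ as the sum of an ample and an effective $\mathbb Q$-divisor. Lines in covering families have ample degree at most one, so they have finitely many classes. By Lemma \ref{lem:lines}, $D_0\cdot\beta=\sum k_j$ is bounded in (\ref{eq:w}), and under (B) only finitely many $\beta$ occur. Each $\tau_{i,k}$ is a finite sum by Theorem \ref{thm:rational}. This proves the first three assertions. For the last, apply Lemma \ref{lem:recursion} $m$ times to each term of (\ref{eq:w}) and sum the resulting exponential series.
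\end{proof}

\subsection{Periods}
Let $H=L_1+\dots+L_r$, where the $L_l$ are line bundles on $\mathcal X$ which are nef on $X_0$. This is the numerical datum of an anticanonical divisor with $r$ components. For $V=X$ or $D_0$, put
\[
I^V_\beta=J^V_\beta\prod_{l=1}^r\prod_{a=1}^{L_l\cdot\beta}(L_l+az).
\]
Up to the exponential prefactor and the tangency variables, $\sum I^X_\beta Q^\beta$ is the relative $I$-function of \cite{TY} and \cite[Section 9]{DKY}. Its $H^0$-component is the relative period of the rank $r$ LG model. By quantum Lefschetz \cite{CG}, for globally generated $L_l$ it is also the holomorphic period attached to their Calabi-Yau complete intersection. So the next theorem covers the induced Tyurin degeneration as well.

Regard $q^d=Q^d$, for $d\in H_2(D_0,\mathbb Z)$, and $v_{ij}=Q^{e_{ij}}$ as independent variables. Put
\[
a_d=y^{N\cdot d}\prod_j(1+v_{1j}y)^{C_{1j}\cdot d+C_{1j}/z},\qquad
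b_d=\prod_j(1+v_{2j}/y)^{C_{2j}\cdot d+C_{2j}/z},
\]
and
\[
I^{D_0}=\sum_dI^{D_0}_dq^d,\qquad I^{X_1}=\sum_da_dI^{D_0}_dq^d,\qquad I^{X_2}=\sum_db_dI^{D_0}_dq^d .
\]
Thus $I^{X_i}$ is the pull-back of $I^{D_0}$ by $\lambda_i$. On $X_2$ we have absorbed $y^{N\cdot d}$ into $q^d$, as is done in \cite[Section 5.2]{DKY}. Write $f$ for the $H^0$-component of $I$.

\begin{theorem}\label{thm:hadamard}
Assume (\ref{A}), that $H$ is big on both pieces, and that neither piece is covered by lines. Then $I^X=\sum_dq^dI^{D_0}_d\res a_db_d\frac{dy}{y}$ satisfies
\[
I^X\star_qI^{D_0}=\res I^{X_1}\star_qI^{X_2}\frac{dy}{y}.
\]
After the substitution $q^d=Q^d$, $v_{ij}=Q^{e_{ij}}$, we have
\[
\int_{D_0}I^X\gamma=\sum_\beta Q^\beta\int_XI^X_\beta\,\tilde\gamma
\]
for every tube class. In particular, the relative period of $X$ is the specialization of the unique solution $f^X$ of (\ref{eq:DKY}) whose support in $q$ is contained in that of $f^{D_0}$.
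\end{theorem}

\begin{proof}
The first identity holds coefficient by coefficient. For the second, $w=0$ by Theorem \ref{thm:w}, and $\rho_1=\rho_2=0$. So Theorems \ref{thm:rational} and \ref{thm:gluing} give the identity with $J$ in place of $I$. Since the $L_l$ are nef and sum to $H$, we have $L_l\cdot e_{ij}=0$. Hence $L_l\cdot\beta=L_l\cdot d$ whenever a term of $q$-degree $d$ specializes to $Q^\beta$. Also $L_l\tilde\gamma$ is a tube class of $L_l\gamma$. The hypergeometric factors can therefore be inserted on both sides. For the last assertion take $\gamma=\pt$.
\end{proof}

Call a Laurent polynomial $W_0(x;q)$, with coefficients in $\mathbb C[H_2(D_0,\mathbb Z)]$, a \emph{mirror} of $D_0$ if the constant term in $x$ of $W_0^m/m!$ is the part of $G^{D_0}(q)$ of anticanonical degree $m$, for every $m$. Every toric Fano manifold has one \cite{Giv}.

\begin{corollary}\label{cor:LG}
Assume (\ref{A}) and (B), with $H$ big on both pieces, and let $W_0$ be a mirror of $D_0$. Then
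\[
W(x,y)=W_0(x;\lambda_1\lambda_2/\lambda_0)+w
\]
is a Laurent polynomial in $x$ whose coefficients are rational in $y$ and $Q$. For $|Q^{e_{ij}}|<1$, the average of $W^m/m!$ over the torus $|x|=|y|=1$ is the part of $G^X$ of anticanonical degree $m$.
\end{corollary}

\begin{proof}
Rationality follows from Theorems \ref{thm:rational} and \ref{thm:w}. The expansions of the factors $(1+u^{e_{ij}})^{\pm1}$ converge on the torus. The $\mu_i$ have $H$-degree zero and $w$ has $H$-degree one. So the average over $x$ is the degree $m$ part of $e^wG^{D_0}(\lambda)$. Now average over $y$ and apply Theorem \ref{thm:gluing}.
\end{proof}

\section{Degeneration to the normal cone}

We finally compare Definition \ref{def:fi} with absolute invariants. If $D_0$ is nef on $X_i$, the next result shows that our relative period is $\sum(D_0\cdot\beta)!\,G^{X_i}_\beta u^\beta$, in agreement with \cite[Section 9]{DKY}. A related formula for potentials of monotone Lagrangian tori appears in \cite{OQL}.

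\begin{proposition}\label{prop:cone}
Let $D_0\subset X_1$ be a smooth Fano divisor. Suppose that $-K_{X_1}-D_0$ is nef and big and that $-K_{X_1}|_{D_0}$ is ample. Then
\[
G^{X_1}=\res e^{1/y}\,e^{w_1}G^{D_0}(\lambda_1)\frac{dy}{y}.
\]
\end{proposition}

\begin{proof}
Degenerate $X_1$ to the normal cone of $D_0$. The second piece is a $\mathbb P^1$-bundle $p:X_2\to D_0$ with disjoint sections $D_0$ and $D_\infty$, on which $H=D_\infty-p^*K_{D_0}$. This class has degree one on a fibre $F$. It restricts to $-K_{D_0}$ and $-K_{X_1}|_{D_0}$ on the two sections. The cone of curves of $X_2$ is generated by $F$ and the curves in the sections, so $H$ is ample on $X_2$ and $\mu_2=1$.

A rational curve through a very general point of $X_2$ is a fibre, or projects to a free curve and has $H$-degree at least two. So Lemma \ref{lem:lines} and (\ref{eq:w}) give $w=w_1+Q^F/y$. A class $\beta$ in the general fibre specializes to $\beta+(D_0\cdot\beta)F$. Apply Theorem \ref{thm:gluing} and set $Q^F=1$.
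\end{proof}

\subsection{An example}
Let $X_1$ be the blow-up of $\mathbb P^3$ along a twisted cubic $C$, and let $D_0$ be the strict transform of a smooth quadric containing $C$. The centre is not a complete intersection. On the two rulings, $C$ has degrees $(2,1)$ and $N$ has degrees $(0,1)$. There are no curves of $H$-degree one. Setting the Novikov variables to $1$, Proposition \ref{prop:cone} gives the mirror
\[
x_1+x_2+\frac{(1+y)^2}{x_1}+\frac{y(1+y)}{x_2}+\frac1y ,
\]
with period $1+2t^2+18t^3+30t^4+240t^5+\cdots$. The quantum period of this threefold was computed by a different method in \cite{CCGK}.

\end{document}
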